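# Exact Interferometry of non-Abelian Anyons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the charge measurement which standard anyon interferometers approach with infinitely many probes can be performed exactly with finite resources, and we determine its cost. In every modular anyon model, one probe in a network of beam splitters, mirrors and pinned reference anyons measures the monodromy of a target with no error and no decoherence. For an arbitrary anyon model, we find the best fidelity attainable with $N$ passes around the target, optimized over all entangled and adaptive protocols. In the modular case it is the fraction of $\sum_x d_x^2$ lying within distance $N$ of the vacuum in the fusion graph of the probes. We also find the exact number of passes needed to tell a given charge from the vacuum. Finally, we classify the coherences that survive in Mach-Zehnder and double point-contact interferometers, to all orders in tunneling, which settles two conjectures of Bonderson, Shtengel and Slingerland.

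## 1 Introduction

In two spatial dimensions, a group of quasiparticles can carry a collective anyonic charge that no local observable reveals. For non-Abelian anyons this charge is not fixed by the charges of the constituents, so it can store quantum information [1]. To read it without fusing the group, one sends another anyon around the group and looks for interference.

The measurement theory of such experiments was begun by Overbosch and Bais [2] and developed for arbitrary anyon models by Bonderson, Shtengel and Slingerland [3,4]. In Ref. [4], independent probes of charge $b$ cross an interferometer and are discarded. As their number tends to infinity, the target generically collapses onto charges $a$ with a common monodromy $M_{ab}$, and all anyonic entanglement visible to the probes decoheres. Except in special cases, a finite run leaves a statistical error. That paper also leaves open two conjectures: a positivity inequality for the measurement coefficients, and the absence of "rogue" states when the monodromy is non-Abelian.

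This asymptotic operation underlies measurement-only computation [5] and twisted interferometry [6]. Freedman and Levaillant [7] reversed its decoherence by alternately measuring the target and the whole system until the latter gives the vacuum. Their method takes a random number of asymptotic measurements and needs access to the outside anyons. Exact charge measurement circuits are known for quantum doubles of solvable groups [8]. For $\mathrm{SU}(2)_k$ with $k=4n-2$ and $n\ge3$, Morozov [9] used $n$ windings of one probe to detect spin 1 with probability above $8/9$, reaching certainty at $k=10$. Coherently controlled braiding in the bulk has recently been proposed in Ref. [10].

Here we replace the asymptotic statement by exact ones, listed as (i)–(vii) below. The main ones are:

- One probe in a passive network performs an exact projective measurement of $M_{ab}$ without decoherence, in every modular model and in the fractional quantum Hall (FQH) models of Ref. [4].
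- In every anyon model, the best fidelity with which $N$ passes can reproduce the limit of Ref. [4] is an explicit number $\mu_N$. It equals 1 from a finite $N=\ell$ onward, and no exact protocol uses fewer passes.

Several tools are borrowed. The formula for $\mu_N$ is an anyonic counterpart of the success probability for identifying a group element from an oracle [11,12], although a charge is not a group element and has no internal space that the experimenter can access. The weights $d_x^2$ are those of the $\omega$-loop, and the orthogonality we use is closely related to unitarity of the punctured $S$-matrix [6,13]. We also adapt the polynomial method [14], amplitude amplification and its optimality proof [15,16], linear combinations of unitaries [17], and the use of reference fluxes [18]. Exponential collapse under repeated non-demolition measurement of ordinary quantum systems is treated in Ref. [19].

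As in Ref. [4], all devices are ideal and lossless. We do not analyze noise, and we do not optimize the size of the one-probe network.

The paper is organized as follows.

Section 2 recalls the formalism and derives an overlap formula.

Section 3 constructs the exact measurements, proves the matching lower bounds, and gives examples.

Section 4 treats the two standard interferometers and applies the results to FQH states.

## 2 Anyon Models

We use the conventions of Section 2 of Ref. [4]. An anyon model is a unitary braided fusion category. It has a finite set of charges $\mathcal C$, fusion multiplicities $N_{ab}^c$, quantum dimensions $d_a$, topological spins $\theta_a$, and $\mathcal D^2=\sum_a d_a^2$.

### 2.1 States and Traces

A system $X$ is a direct sum of tensor products of charges. Ordinary degrees of freedom, such as the path of a probe, appear as multiplicities. All operators conserve charge, so an operator on a single charge is a scalar. We write $|\bar x,x;1\rangle$ for the normalized vacuum state of a pair, and $\Pi_a$ for the projector onto total target charge $a$.

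The quantum trace $\widetilde{\mathrm{Tr}}$ is positive, faithful and cyclic, and $d_X=\widetilde{\mathrm{Tr}}\,1_X$. The norm $\|Y\|^2=\widetilde{\mathrm{Tr}}\,Y^\dagger Y$ is unchanged when lines of a diagram are bent. The operators on a system form a finite-dimensional $C^*$-algebra. Hence the fidelity $F(\rho,\sigma)=(\widetilde{\mathrm{Tr}}|\sqrt\rho\sqrt\sigma|)^2$ cannot decrease under measurements or partial traces.

### 2.2 Braiding

The monodromy $U_{X,Y}=R_{YX}R_{XY}$ commutes with operators acting on $X$ or $Y$ alone. In the channel $c\in x\times y$, $U_{x,y}$ has eigenvalue $\theta_c/\theta_x\theta_y$. The hexagon equations give

$$U_{X\otimes Y,A}=(1_X\otimes U_{Y,A})(R_{YX}\otimes1_A)(1_Y\otimes U_{X,A})(R_{YX}^{-1}\otimes1_A).\tag{2.1}$$

Thus one circuit of a composite probe consists of circuits of its parts, together with braids that do not involve $A$.

The monodromy scalar is defined by $\widetilde{\mathrm{Tr}}_xU_{x,a}=d_xM_{ax}1_a$. It satisfies $M_{ax}=M_{xa}=M_{\bar ax}^*$, and $|M_{ax}|\le1$ with equality exactly when $U_{x,a}$ is a scalar. Fusing two parallel loops gives

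$$M_{ax}M_{ay}=\sum_z\frac{N_{xy}^zd_z}{d_xd_y}M_{az}.\tag{2.2}$$

If $M_{ex}=1$, then $U_{x,e}=1$, and therefore

$$M_{ax}=M_{a'x}\quad\text{for all }a\in a'\times e.\tag{2.3}$$

A charge $e$ is *transparent* if $M_{ex}=1$ for all $x$. The model is modular if only the vacuum is transparent.

Let $\mathcal S\subset\mathcal C$ be nonempty and closed under fusion. Since $\mathcal C$ is finite, $\mathcal S$ is also closed under conjugation [20]. By Eq. (2.2), the vector $(d_xM_{ax})_{x\in\mathcal S}$ is an eigenvector of the normal matrix $N_y$ with eigenvalue $d_yM_{ay}$, for each $y\in\mathcal S$. Hence

$$\sum_{x\in\mathcal S}d_x^2M_{ax}M_{a'x}^*=0\quad\text{unless }M_{ax}=M_{a'x}\text{ for all }x\in\mathcal S.\tag{2.4}$$

### 2.3 Anyonic Charge Entanglement

An $F$-move writes any operator $a'\otimes c'\to a\otimes c$ as a sum of diagrams in which a line $e$ leaves $c'$ and fuses with $a'$ to give $a$. We call these its $e$-channels. Different channels are orthogonal, because the $F$-move is unitary.

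Suppose an unentangled anyon $x$ circles $A$, but not $C$, and is then traced out. The state of $AC$ becomes

$$\mathcal L_x(\rho)=d_x^{-1}\,\widetilde{\mathrm{Tr}}_x\big[U_{x,A}(1_x\otimes\rho)U_{x,A}^\dagger\big].\tag{2.5}$$

The $x$ loop links only the $e$ line, so $\mathcal L_x$ multiplies the $e$-channel by $M_{ex}$ [3,4]. The same holds for the mirror-image arrangement.

For a probability distribution $q$ on charges, define

$$\psi_q=\sum_x\sqrt{q_x}\,|\bar x,x;1\rangle,\qquad M_{eq}=\sum_xq_xM_{ex}.$$

Let $\sigma_a$ be the state of this pair after its member $x$ has circled a charge $a$ and $a$ has been traced out. It is $\psi_q\psi_q^\dagger$ with each $z$-channel multiplied by $M_{az}$.

Bending lines turns $|\bar x,x;1\rangle\langle\bar y,y;1|$ into $1_{x\otimes\bar y}/\sqrt{d_xd_y}$. Its $z$-channel therefore has squared norm $N_{x\bar y}^zd_z/d_xd_y$. Applying Eq. (2.2) twice gives

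$$\widetilde{\mathrm{Tr}}[\sigma_a\sigma_{a'}]=\sum_{x,y,z}q_xq_y\frac{N_{x\bar y}^zd_z}{d_xd_y}M_{az}M_{a'z}^*=\sum_e\frac{N_{a\bar a'}^ed_e}{d_ad_{a'}}\,|M_{eq}|^2.\tag{2.6}$$

In particular, $\sigma_a$ and $\sigma_{a'}$ have orthogonal supports if $M_{eq}=0$ for every $e\in a\times\bar a'$.

## 3 Coherent Interferometer

The target $A$ may be in any state, and may be entangled with outside anyons $C$ on its right. The apparatus lies on its left and is initially unentangled with $AC$. Unlike the setting of Ref. [4], a probe that has circled $A$ may be kept and used again.

### 3.1 One Probe

A *passive network* contains one mobile probe of charge $b$, which can occupy finitely many spatial modes. All other anyons are pinned. Beam splitters and phase shifters realize any unitary on the modes [21]. Mirrors send the probe in a chosen mode along a chosen closed path among the pinned anyons.

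Let $\mathcal A$ be the linear span of the braiding operators of these closed paths. It is a finite-dimensional algebra, closed under adjoints.

#### 3.1.1 Networks

We first recall amplitude amplification [15,17]. Let $G$ be unitary, let $Q$ be a projector, and put $J=2Q-1$. Suppose $QGQ=sV$, with $s$ real and $V$ unitary on the range of $Q$. Define $G_0=1$ and $G_{n+1}=G^{(-1)^n}JG_n$. For $n\ge1$,

$$G_{n+1}=2G^{(-1)^n}QG_n-JG_{n-1}.$$

Multiplying by $Q$ on both sides gives the recursion of the Chebyshev polynomials $T_n$, so

$$QG_nQ=T_n(s)V\quad(n\text{ odd}),\qquad QG_nQ=T_n(s)Q\quad(n\text{ even}).\tag{3.1}$$

Now let $V$ be any unitary matrix on the modes with entries in $\mathcal A$. Write $V=\sum_jc_jV_j$, where $c_j>0$ and each $V_j$ is a mode unitary times a path operator. By adding two cancelling terms, we can arrange that $\sum_jc_j=1/s$ with $s=\sin(\pi/2n)$ and $n$ odd.

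Let $G$ split each mode into submodes $j$ with amplitudes $\sqrt{sc_j}$, apply $V_j$ in the submodes $j$, and undo the splitting. If $Q$ projects onto the original modes, then $QGQ=sV$. Since $T_n(s)=\pm1$, the passive network $G_n$ implements $\pm V$ exactly, with no leakage.

Choose an angle $\theta$ such that $h_a=\mathrm{Re}\{e^{i\theta}M_{ab}\}$ separates the distinct values of $M_{ab}$. Let $\delta$ be the smallest gap between distinct values of $h_a$, and let $\Pi_h=\sum_{a:\,h_a=h}\Pi_a$.

We seek orthogonal projectors $E_h\in\mathcal A$ summing to 1, and a state $\chi$ of the probe and the pinned reference anyons, such that

$$E_h(\chi\otimes1_A)=\chi\otimes\Pi_h.\tag{3.2}$$

Given these, take $V=\sum_hS_h\otimes E_h$, where the mode unitary $S_h$ sends the input mode to output port $h$. Detecting the probe at that port applies $\Pi_h$ to the target and leaves $\chi$ intact.

#### 3.1.2 Reference Anyons

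Write $U=U_{b,A}$. Suppose first that $\theta_c\neq1$ for every $c\neq1$ in $\bar b\times b$. Pin a single partner $\bar b$ and take $\chi=|\bar b,b;1\rangle$.

Then $\chi\chi^\dagger$ is a spectral projector of $U_{\bar b,b}$, so it lies in $\mathcal A$. So does

$$\chi\chi^\dagger\,U\,\chi\chi^\dagger=\sum_aM_{ab}\,\chi\chi^\dagger\otimes\Pi_a .$$

Taking polynomials in these two operators gives $\chi\chi^\dagger\otimes\Pi_h\in\mathcal A$. Adding $1-\chi\chi^\dagger$ to any one of these projectors solves Eq. (3.2).

For the general case, assume only that the vacuum is the sole transparent charge in $\bar b\times b$. We first make the error small, and then remove it by the choice of $\chi$.

Pin $m$ anyons of each charge in a row $y_n,\dots,y_1$ to the left of the probe, where $n=m|\mathcal C|$. Let $u_j$ be the path around $y_j$ that passes $y_{j-1},\dots,y_1$ on the same side going out and coming back. Define

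$$U_j=u_jUu_j^\dagger,\qquad c_j=\frac{d_{y_j}^2}{m\mathcal D^2},\qquad \overline U=\sum_jc_jU_j\in\mathcal A.$$

Put $Z=y_n\otimes\dots\otimes y_1\otimes b$, and let $\tau_a$ be the normalized quantum trace on $Z\otimes a$.

The normalized partial trace over $y_n,\dots,y_j$ is the $\tau_a$-orthogonal projection onto operators that do not involve those anyons. It maps $U_j$ to $\mathcal L_{y_j}(U)$, because the intervening reference lines slide off the $y_j$ loop. Here $\mathcal L_{y_j}$ acts on operators on $b\otimes a$, with $b$ as the encircled anyon.

Set $\Delta_j=U_j-\mathcal L_{y_j}(U)$. The projection annihilates $\Delta_j$ and fixes $\Delta_i$ for $i<j$. Hence the $\Delta_j$ are mutually orthogonal, and $\tau_a(\Delta_j^\dagger\Delta_j)\le\tau_a(U_j^\dagger U_j)=1$.

By Eq. (2.4) with $\mathcal S=\mathcal C$ and $a'=1$, the map $\sum_jc_j\mathcal L_{y_j}$ keeps only transparent channels. Every channel of $U$ lies in $\bar b\times b$, so only the vacuum channel remains, and it equals $M_{ab}1$. Therefore

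$$\tau_a\big[(\overline U-M_{ab})^\dagger(\overline U-M_{ab})\big]\le\sum_jc_j^2\le\frac1m.\tag{3.3}$$

Let $H$ be the Hermitian part of $e^{i\theta}\overline U$. Let $E_h\in\mathcal A$ be its spectral projector for the eigenvalues nearest to $h$, with ties broken arbitrarily. The wrong-answer projector on $Z\otimes a$ is $E_a^\perp=1-E_{h_a}$. Taking the Hermitian part does not increase the norm in Eq. (3.3), so Chebyshev's inequality gives

$$\tau_a(E_a^\perp)\le\frac{4}{m\delta^2}.\tag{3.4}$$

Now write $E_a^\perp=\iota\iota^\dagger$, with $\iota:X_a\to Z\otimes a$ an isometry. Then $d_{X_a}=d_Zd_a\,\tau_a(E_a^\perp)$. Bending the $a$ line gives an operator $\tilde\iota:X_a\otimes\bar a\to Z$ with

$$\Gamma_a:=\widetilde{\mathrm{Tr}}_aE_a^\perp=\tilde\iota\,\tilde\iota^\dagger .$$

The support of $\Gamma_a$ thus has quantum dimension at most $d_{X_a}d_a$. By Eq. (3.4), the supports of all the $\Gamma_a$ together span a subsystem of dimension at most

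$$\sum_ad_{X_a}d_a\le\frac{4\mathcal D^2}{m\delta^2}\,d_Z.$$

For $m>4\mathcal D^2/\delta^2$ this is less than $d_Z$. Hence there is a charge $z$ and an isometry $\xi:z\to Z$ with $\Gamma_a\xi=0$ for every $a$. It follows that

$$\|E_a^\perp(\xi\otimes1_a)\|^2=\widetilde{\mathrm{Tr}}[\xi^\dagger\Gamma_a\xi]=0.$$

Pin one more anyon $\bar z$ on the far left and take $\chi=(1_{\bar z}\otimes\xi)|\bar z,z;1\rangle$. This solves Eq. (3.2), and we have shown:

**(i)** *Suppose $\bar b\times b$ contains no transparent charge other than the vacuum. Then one probe $b$ in a finite passive network implements the projective measurement $\rho\mapsto\Pi_h\rho\,\Pi_h$ of $M_{ab}$ exactly, for every state of $AC$. The reference state is independent of the target and is returned unchanged. At most $|\mathcal C|(\lfloor4\mathcal D^2/\delta^2\rfloor+1)+1$ pinned reference anyons are needed. One suffices if $\bar b\times b$ contains no nontrivial charge with $\theta_c=1$.*

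The hypothesis holds in every modular model. It also holds when the only nontrivial transparent charge is an Abelian fermion $f$, since $f\times b=b$ would force $\theta_f=1$. In a modular model, repeating the measurement with different probe charges determines $a$ itself.

The state $\chi$ must be prepared in advance. In the general case we have obtained it from a dimension count, and we give no efficient preparation.

### 3.2 N Passes

The network above may circle the target many times. We now determine how many circuits are necessary, in an arbitrary anyon model.

Fix a set $\mathcal P$ of probe charges. A *protocol* uses a laboratory $L$ that starts in the vacuum and may undergo arbitrary charge-conserving isometries. These alternate with $N$ *passes*. In a pass, a probe register is a direct sum of components, each of which does one of three things:

- it stays idle;
- it undergoes $U_{b,A}$, with $b\in\mathcal P$;
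- it undergoes $U_{\bar b,A}^{-1}$, with $b\in\mathcal P$.

The laboratory is measured at the end. Mixed states, intermediate measurements and feedback are included by purification. In particular, a Mach-Zehnder run with $N$ probes is an $N$-pass protocol.

Let $\mathcal B$ be the set of charges occurring in products of elements of $\mathcal P$. For $x\in\mathcal B$, let $|x|$ be the least number of factors in such a product, with $|1|=0$.

Call $x,y\in\mathcal B$ equivalent if $M_{ax}=M_{ay}$ for all $a\in\mathcal C$. Let $\mathcal R$ contain one representative of smallest $|x|$ from each equivalence class, and define

$$w_x=\frac{\sum_{y\in\mathcal B,\;y\text{ equivalent to }x}d_y^2}{\sum_{y\in\mathcal B}d_y^2},\qquad \mu_N=\sum_{x\in\mathcal R,\;|x|\le N}w_x,\qquad \ell=\max_{x\in\mathcal R}|x|.\tag{3.5}$$

For a modular model generated by the probes, these reduce to

$$\mu_N=\frac1{\mathcal D^2}\sum_{|x|\le N}d_x^2,\qquad\ell=\max_x|x|.$$

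Partition the target charges into classes $\mathcal C_\kappa$ according to the function $x\mapsto M_{ax}$ on $\mathcal B$, and let $\Pi_\kappa$ be the corresponding projectors. By Eq. (2.1), the class $\mathcal C_0$ of the vacuum consists of the $e$ with $M_{eb}=1$ for all $b\in\mathcal P$. Equation (2.4) gives

$$M_{ew}=1\quad(e\in\mathcal C_0),\qquad M_{ew}=0\quad(e\notin\mathcal C_0).\tag{3.6}$$

Define the *ideal interferometric measurement* by

$$\mathcal I_\kappa(\rho)=\sum_{x\in\mathcal R}w_x\,\mathcal L_x(\Pi_\kappa\rho\,\Pi_\kappa).\tag{3.7}$$

It projects onto $\mathcal C_\kappa$ and removes all channels $e\notin\mathcal C_0$. By Eq. (2.3), $\sum_\kappa\mathcal I_\kappa=\sum_xw_x\mathcal L_x$.

For a probe ensemble $B$ with support $\mathcal P$, the generic infinite-probe limit of Ref. [4] is this same operation, except that outcomes with equal average monodromy $M_{aB}$ are merged.

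The *fidelity of a protocol* is the minimum, over states of $AC$, of the fidelity between its output and that of $\mathcal I$. Both outputs include the classical outcome.

#### 3.2.1 Normal Form

Before its final measurement, a protocol is an isometry $W_A:A\to L\otimes A$. Define

$$\Lambda_A^x=(1_{\bar x}\otimes U_{x,A})(|\bar x,x;1\rangle\otimes1_A).$$

We claim that every $N$-pass protocol has the form

$$W_A=\sum_{|x|\le N}(f_x\otimes1_A)\Lambda_A^x,\tag{3.8}$$

with laboratory operators $f_x:\bar x\otimes x\to L$ that do not depend on $A$.

This holds for $N=0$ and is preserved by laboratory operations. For a pass, linearity lets us treat one component of the probe register at a time, and an idle component changes nothing.

Bending a line writes $U_{b,A}$ as $1_b\otimes\Lambda_A^b$ followed by a laboratory operator. That operator is a multiple of $\langle b,\bar b;1|$, acting on the incoming probe and the new partner.

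The inverse pass $U_{\bar b,A}^{-1}$ is likewise $1_{\bar b}\otimes\Lambda_A^b$ followed by a laboratory operator. To see this, bend the line as before. A vacuum pair has trivial monodromy with $A$, so Eq. (2.1), with $X=b$ and $Y=\bar b$, converts an inverse pass of its member $\bar b$ into a forward pass of $b$, up to laboratory braids.

It remains to treat $(1\otimes\Lambda_A^b)\Lambda_A^x$. Create the second pair at the outset, immediately to the left of $x$, and braid it past $x$ after the first circuit. By Eq. (2.1), the two circuits combine into $U_{x\otimes b,A}$, preceded and followed by laboratory braids.

Resolve $x\otimes b$ into charges $z$, all of which have $|z|\le|x|+1$. Before the circuit, the laboratory has total charge 1. Its state in each $z$ sector is therefore $|\bar z,z;1\rangle$ acted on by an operator on $\bar z$ alone, and that operator commutes with the circuit. This proves Eq. (3.8).

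Consequently, the final laboratory state for target charge $a$ is $f\sigma_af^\dagger$, for a fixed operator $f$ and a distribution $q$ supported in $\mathcal B$. It depends on $a$ only through the $M_{az}$ with $z\in\mathcal B$. No protocol can therefore distinguish two charges in the same class $\mathcal C_\kappa$.

#### 3.2.2 Construction

Consider the isometries

$$W^{(N)}=\frac1{\sqrt{\mu_N}}\bigoplus_{x\in\mathcal R,\;|x|\le N}\sqrt{w_x}\,\Lambda_A^x.\tag{3.9}$$

Each $x$ in this sum embeds in $(1\oplus\bigoplus_{b\in\mathcal P}b)^{\otimes N}$. By Eq. (2.1), $W^{(N)}$ can thus be implemented with $N$ passes, all in the forward direction.

For $N=\ell$, the laboratory ends in the state $\sigma_a$ of Section 2.3 with $q=w$. If $a$ and $a'$ lie in different classes, Eq. (2.3) shows that $a\times\bar a'$ contains no element of $\mathcal C_0$. By Eqs. (2.6) and (3.6), $\sigma_a$ and $\sigma_{a'}$ are then orthogonal.

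Let $E_\kappa$ project onto the span of the supports of the $\sigma_a$ with $a\in\mathcal C_\kappa$. Assign any leftover subspace to an arbitrary outcome. Then

$$(E_\kappa\otimes1_A)W^{(\ell)}=W^{(\ell)}\Pi_\kappa.\tag{3.10}$$

Measuring $E_\kappa$ and tracing out the laboratory gives exactly Eq. (3.7).

For $N<\ell$, use $W^{(N)}$ with the same final measurement. We have $W^{(N)\dagger}W^{(\ell)}=\sqrt{\mu_N}\,1_A$. For any purified input, the two states before the measurement therefore have fidelity $\mu_N$. By monotonicity, the protocol has fidelity at least $\mu_N$.

#### 3.2.3 Optimality

Give an arbitrary $N$-pass protocol the input

$$\Omega=\sum_{a\in\mathcal C}\frac{d_a}{\mathcal D}\,|a,\bar a;1\rangle,$$

and put $\rho_x=\mathcal L_x(\Omega\Omega^\dagger)$. Equivalent charges $x$ give the same $\rho_x$.

Now apply Eq. (2.6) with the roles of probe and target exchanged, taking $q_a=d_a^2/\mathcal D^2$. By Eq. (2.4), $M_{eq}$ vanishes unless $e$ is transparent. By Eq. (2.3), $x\times\bar y$ contains no transparent charge when $x$ and $y$ are inequivalent. Hence inequivalent charges give orthogonal states $\rho_x$.

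Let $Q$ project onto the span of the supports of the $\rho_x$ with $|x|\le N$. Then $1-Q$ annihilates each vector $(\Lambda_A^x\otimes1_C)\Omega$ with $|x|\le N$. By Eq. (3.8), the output of the protocol passes the test $Q$ with certainty.

The ideal output, with the outcome ignored, is $\sum_xw_x\rho_x$. It passes the test with probability $\mu_N$. The fidelity is therefore at most $\mu_N$, and we have:

**(ii)** *In every anyon model, the maximal fidelity of an $N$-pass protocol is exactly $\mu_N$. The non-adaptive protocol (3.9) attains it, and identifies the class of any target charge with probability at least $\mu_N$. The maximum is the same if outcomes are merged as in Ref. [4].*

The last sentence holds because merging outcomes cannot lower the fidelity, and the upper bound did not use them.

There is also a sharp bound that ignores the back-action altogether. Suppose a protocol always reports "vacuum" when $a=1$. Let $\psi$ be its final laboratory state in that case. The measurement operator for this report is at least $\psi\psi^\dagger$, so

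$$\Pr(\text{vacuum}\mid a)\ge|g(a)|^2,\qquad g(a)\,1_a=(\psi^\dagger\otimes1_a)W_a.$$

Each $\psi^\dagger f_x$ is a multiple of $\langle\bar x,x;1|$. Equation (3.8) therefore gives

$$g(a)=\sum_{x\in\mathcal R,\;|x|\le N}c_xM_{ax},\qquad\sum_xc_x=g(1)=1.$$

Put $\mathcal D_0^2=\sum_{a\in\mathcal C_0}d_a^2$. By Eq. (2.4), the functions $a\mapsto M_{ax}$ with $x\in\mathcal R$ are orthogonal for the weights $d_a^2$. Pairing Eq. (3.6) with one of them gives $\sum_ad_a^2|M_{ax}|^2=\mathcal D_0^2/w_x$. The Cauchy-Schwarz inequality now yields

$$\sum_ad_a^2|g(a)|^2=\mathcal D_0^2\sum_x\frac{|c_x|^2}{w_x}\ge\frac{\mathcal D_0^2}{\mu_N}.$$

Equality holds for $c_x=w_x/\mu_N$, which is realized by $W^{(N)}$ followed by projection onto its initial laboratory state. Since $g=1$ on $\mathcal C_0$, we obtain:

**(iii)** *Every $N$-pass protocol that never misidentifies the vacuum obeys the attainable bound*

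$$\sum_{a\notin\mathcal C_0}d_a^2\,\Pr(\text{vacuum}\mid a)\ge\mathcal D_0^2\Big(\frac1{\mu_N}-1\Big).$$

*In particular, the least number of passes that identifies the class without error is exactly $\ell$. This many are needed even to decide whether $a\in\mathcal C_0$.*

If $\mathcal P$ is closed under conjugation, the $\ell$ passes can be reversed after $E_\kappa$ has been measured. By Eq. (3.10), this restores the initial laboratory state and leaves only $\Pi_\kappa$ acting on the target. Thus:

**(iv)** *If $\mathcal P$ is closed under conjugation, the decoherence-free measurement $\rho\mapsto\Pi_\kappa\rho\,\Pi_\kappa$ can be performed exactly with $2\ell$ passes and no access to $C$. It cannot be performed with fewer than $\ell$.*

### 3.3 Distinguishability

Reading a topological qubit often requires only that we distinguish the vacuum from one known charge $a$. Let $\mathcal P$ be closed under conjugation, and define $\vartheta\in[0,\pi/2]$ by

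$$\cos\vartheta=\max\Big\{0,\;\min_{b\in\mathcal P}\mathrm{Re}\,M_{ab}\Big\}.\tag{3.11}$$

The operators $a\to L\otimes a$ form a Hilbert space, with $Y^\dagger Y'=\langle Y,Y'\rangle1_a$. The angle $\arccos|\langle Y,Y'\rangle|$ is a metric on its unit rays.

At each stage of a protocol, compare $W_a$ with $\psi\otimes1_a$, where $\psi$ is the current laboratory state for a vacuum target. Laboratory operations preserve the angle between them.

By the triangle inequality, a pass $G$ increases this angle by at most the angle between $G(\psi\otimes1_a)$ and $\psi\otimes1_a$. The overlap of those two vectors is a convex combination of 1 and the $M_{ab}$, so the increase is at most $\vartheta$. After $N$ passes, we thus have $|g(a)|\ge\cos\min(N\vartheta,\pi/2)$.

To attain this bound, take $b$ minimizing Eq. (3.11) and put $\vartheta'=\min(\vartheta,\pi/2N)$. Let $\psi$ be the pair $|\bar b,b;1\rangle$ with the probe split among idle, forward and inverse paths, with probabilities $1-p$, $p/2$ and $p/2$. Choose $p\in[0,1]$ so that

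$$1-p+p\,\mathrm{Re}\,M_{ab}=\cos\vartheta'.$$

Apply Eq. (3.1) with $G$ the pass, $Q=V=\psi\psi^\dagger\otimes1_a$ and $s=\cos\vartheta'$. The reflection $J$ acts only in the laboratory. After $N$ passes, $g(a)=\cos N\vartheta'$. Hence:

**(v)** *Among $N$-pass protocols that never misidentify the vacuum, the greatest probability of detecting $a$ is $\sin^2\min(N\vartheta,\pi/2)$. For $\vartheta>0$, certain discrimination takes exactly $\lceil\pi/2\vartheta\rceil$ passes.*

If $\bar b\times b$ contains no nontrivial charge with $\theta_c=1$, Section 3.1 realizes $J$ and the final projection using paths around the partner alone. The optimal protocol is then a passive one-probe network.

### 3.4 Examples

#### 3.4.1 Fib

With $\varepsilon$ probes, $\ell=1$. Explicitly, let $\phi$ be the golden ratio and send one member of an $\varepsilon$ pair through a Mach-Zehnder interferometer with $|t_1|^2=\phi^2/(1+\phi^2)$. Tune the second splitter so that a vacuum target gives one bright port. Return the probe along the reference arm and fuse it with its partner.

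The amplitude for the bright port together with vacuum fusion is

$$|r_1|^2+|t_1|^2M_{a\varepsilon}.$$

This is 1 for $a=1$ and 0 for $a=\varepsilon$, since $M_{\varepsilon\varepsilon}=-\phi^{-2}$. One pass therefore reads the charge with certainty, compared with the 69% single-probe detection probability of Ref. [4].

The factor of two in (iv) cannot be improved in general. With its outcome ignored, any one-pass protocol multiplies every $\varepsilon$-channel by the same number. A decoherence-free measurement must multiply this channel by 0 when $(a,a')=(1,\varepsilon)$ and by 1 when $(a,a')=(\varepsilon,\varepsilon)$. It therefore needs exactly two passes.

#### 3.4.2 Ising

With $\sigma$ probes, $(\mu_0,\mu_1,\mu_2)=(\tfrac14,\tfrac34,1)$. All three charges can be distinguished with certainty in two passes, and not in one.

#### 3.4.3 $\mathrm{SU}(2)_k$

With spin-$\tfrac12$ probes and $\alpha=\pi/(k+2)$,

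$$\mu_N=\frac2{k+2}\sum_{n=1}^{N+1}\sin^2n\alpha\quad(N\le k),\qquad\ell=k.$$

For the qubit formed by spins 0 and 1, with $k\ge2$, we have $M_{1,1/2}=\cos3\alpha/\cos\alpha=1-4\sin^2\alpha$, where the subscripts denote spins. By (v), certain readout is possible at every level and takes asymptotically $(k+2)/(4\sqrt2)$ passes.

For $k=4n-2$ with $n\ge3$, we have $\vartheta\ge2\alpha$, so at most $n$ passes are needed, and asymptotically $n/\sqrt2$. This improves both the success probability and the number of windings in Ref. [9].

## 4 Mach-Zehnder and Double Point-Contact Interferometers

We now return to independent probes that are discarded after detection. Let $B$ be the direct sum of the probe charges that occur, let $\rho^B=\sum_b\Pr_B(b)1_b/d_b$, and put $M_{aB}=\sum_b\Pr_B(b)M_{ab}$.

We take the evolution operators from Sections 3 and 4 of Ref. [4]. Braids that carry the probe past both $A$ and $C$ on the same side drop out of the trace. Outcome $s$ then acts by a function $F_s$ of $U=U_{B,A}$.

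For the Mach-Zehnder interferometer, put $K=U$ and

$$F_\to=e^{i\theta_{\rm I}}t_1r_2^*K+e^{i\theta_{\rm II}}r_1t_2,\qquad F_\uparrow=-e^{i\theta_{\rm I}}t_1t_2^*K+e^{i\theta_{\rm II}}r_1r_2.$$

For the double point-contact, to all orders in tunneling, put $K=(1+t_1^*t_2e^{i(\theta_{\rm I}+\theta_{\rm II})}U)^{-1}$ and

$$F_\to=e^{i\theta_{\rm II}}r_1r_2K,\qquad F_\leftarrow=(1-|r_1|^2K)/t_1^*.$$

Assume $t_1r_1t_2r_2\ne0$, and label the two outcomes $s=1,2$. In both devices, $K$ is an injective function of $U$, and $F_s$ is a nonzero multiple of $K+\eta_s$ with $\eta_1\neq\eta_2$.

### 4.1 Collapse

An $e$-channel of the target state contains a vertex $v:a'\otimes e\to a$. Write $\hat v=1_B\otimes v$. Unprimed operators will act on $B\otimes a$, and primed ones on $B\otimes a'$. Outcome $s$ replaces $v$ by

$$p^sv=\widetilde{\mathrm{Tr}}_B\big[F_s\,\hat v\,\rho^BF_s'^\dagger\big].$$

For the Mach-Zehnder interferometer, $p^s$ is the scalar $p^s_{aa'e,B}$ of Ref. [4]. For the double point-contact, it may be a matrix when there are fusion multiplicities.

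Use the inner product $\langle Y,Y'\rangle=\widetilde{\mathrm{Tr}}[Y^\dagger Y'\rho^B]$, and put $\langle G\rangle_a=\widetilde{\mathrm{Tr}}[G\rho^B]/d_a$. The probability of outcome $s$ for charge $a$ is $p_a^s=\langle F_s^\dagger F_s\rangle_a$.

Both $vv^\dagger$ and $\widetilde{\mathrm{Tr}}_e\,v^\dagger v$ are scalars. Hence, for functions $G$ and $G'$ of the monodromy,

$$\|G\hat v\|^2=\langle G^\dagger G\rangle_a\|v\|^2,\qquad\|\hat vG'\|^2=\langle G'^\dagger G'\rangle_{a'}\|v\|^2.\tag{4.1}$$

For any second vertex $u$, we have $\langle u,p^sv\rangle=\langle\hat uF_s',F_s\hat v\rangle$. The Cauchy-Schwarz inequality therefore gives

$$\gamma_{aa'e}:=\max_{\|v\|=1}\sum_s\|p^sv\|\;\le\;\sum_s\sqrt{p_a^sp_{a'}^s}\;\le\;1.\tag{4.2}$$

By Section 2.3, we also have

$$\langle\hat vU',U\hat v\rangle=M_{eB}\|v\|^2.\tag{4.3}$$

Thus, for $v\ne0$, the condition $M_{eB}=1$ is equivalent to $U\hat v=\hat vU'$.

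Suppose $\gamma_{aa'e}=1$. Then $p_a^s=p_{a'}^s$. Equality in the Cauchy-Schwarz inequality gives unit vertices $v,v_1,v_2$ with

$$(K+\eta_s)\hat v=\hat v_s(K'+\eta_s),\qquad s=1,2.$$

(If $p_a^s=0$, both sides vanish for any $v_s$.) Subtracting the two equations gives

$$(\hat v_1-\hat v_2)K'=(\eta_1-\eta_2)\hat v-\eta_1\hat v_1+\eta_2\hat v_2.\tag{4.4}$$

If $v_1=v_2$, this forces $v=v_1$. Then $K\hat v=\hat vK'$, hence $U\hat v=\hat vU'$, and so $M_{eB}=1$.

If $u=v_1-v_2\neq0$, trace Eq. (4.4) over $B$ with weight $\rho^B$. This shows that its right side equals $k'\hat u$, where $k'=\langle K'\rangle_{a'}$. Thus $\hat u(K'-k')=0$, and Eq. (4.1) gives $K'=k'$.

The equation for $s=1$ now reads $(K+\eta_1)\hat v=(k'+\eta_1)\hat v_1$, and the same argument shows that $K$ is a scalar. Hence $|M_{aB}|=|M_{a'B}|=1$, and Eq. (4.3) gives $M_{eB}=M_{aB}M_{a'B}^*$.

Conversely, if $M_{eB}=1$, then $F_s\hat v=\hat vF_s'$ and $p^s=p_a^s=p_{a'}^s$. If $U$ and $U'$ are both scalars, then $|p^s|=\sqrt{p_a^sp_{a'}^s}$. We conclude:

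**(vi)** *In both interferometers, $\gamma_{aa'e}\le1$. Equality holds exactly when either*

*(a) $M_{eB}=1$, in which case the channel is fixed; or*

*(b) $|M_{aB}|=|M_{a'B}|=1$ and $p_a^s=p_{a'}^s$, in which case $|M_{eB}|=1$.*

For the Mach-Zehnder interferometer, this proves $|p^\to_{aa'e,B}|+|p^\uparrow_{aa'e,B}|\le1$ directly from the anyon model. It also rules out rogue states with $|M_{eB}|<1$. These are the two conjectures of Ref. [4]. For the double point-contact, it shows that higher orders of tunneling impose no further condition on a fixed channel beyond $M_{eB}=1$.

After outcomes $s_1,\dots,s_N$, the normalized state contains the vertex $p^{s_N}\cdots p^{s_1}v/\Pr(s_1,\dots,s_N)$. Averaging its norm over outcomes and iterating Eq. (4.2) gives:

**(vii)** *For every $N$, the expected norm of this vertex is at most $\gamma_{aa'e}^N\|v\|$, with equality for the Mach-Zehnder interferometer. Every channel not covered by (a) or (b) decays exponentially.*

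Equation (4.2) also limits what independent probes can learn. For the Mach-Zehnder interferometer, take $a'=1$ and $e=a$. With $\vartheta$ as in Eq. (3.11),

$$\sum_s\sqrt{p_a^sp_1^s}\;\ge\;\Big|\sum_sp^s\Big|=\big||t_1|^2M_{aB}+|r_1|^2\big|\ge\cos\vartheta.$$

The overlap on the left is multiplicative over probes. It is at most $2\sqrt\epsilon$ for two distributions that can be told apart with error at most $\epsilon$ on each. Such a test therefore needs

$$N\ge\frac{\ln(1/4\epsilon)}{\ln(1/\cos^2\vartheta)}\simeq\frac{\ln(1/4\epsilon)}{\vartheta^2}$$

probes for small $\vartheta$. The protocol in (v) is quadratically faster and makes no error.

### 4.2 Predictions for FQH States

We use the anyon models of Section 4.1 of Ref. [4], where $x_n$ denotes non-Abelian charge $x$ with $n$ units of quasihole electric charge. In each model, the electron is the only nontrivial transparent charge, and (i) applies with a single pinned partner.

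The table gives the exact number of passes $\ell$ needed to determine an unknown charge, modulo electrons.

| State | Quasihole | $\ell$, quasihole probes only | $\ell$, with their conjugates |
|---|---|---|---|
| Abelian hierarchy, $\nu=n/m$ | $[1]_{2m}$ | $m-1$ | $(m-1)/2$ |
| Moore–Read | $\sigma_1$ | 4 | 2 |
| Read–Rezayi, $\nu=12/5$ | $\varepsilon_1$ | 6 | 3 |

In the Abelian case, the classes form $\mathbb Z_m$. In the Moore–Read state, the last class to be reached is $\{\psi_0,1_4\}$, which first occurs in $\sigma_1^4$ or in $\sigma_1\times\sigma_{-1}$. In the Read–Rezayi state, a last class to be reached is $\{1_1,1_6\}$, which first occurs in $\varepsilon_1^6$ or in $\varepsilon_1^2\times\varepsilon_{-1}$.

When the electric charge of the target is known, its Abelian phase can be compensated. The protocol of Section 3.4.1 then reads the Read–Rezayi qubit $\{1_n,\varepsilon_n\}$ with certainty in one pass.

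For the double point-contact itself, (vi) and (vii) show that coherence between $1_n$ and $\varepsilon_n$ decays exponentially at every phase setting and for all $0<|t_j|<1$. In the Moore–Read state, coherence between $1_n$ and $\psi_n$ survives precisely at the settings where the two charges give equal conductance.
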